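\documentclass[pra,aps,showpacs,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}
\begin{document}
\title{Unpolarized qubits, masked oracles, and an exponential
Bernstein-Vazirani speedup without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{03.67.Lx,03.67.Ac,03.67.Mn}
\begin{abstract}
We give an algorithm that finds a hidden $n$-bit string with
certainty in two oracle calls and whose state is never entangled.
Any classical algorithm for the same problem, even a probabilistic
one, needs $\Omega(2^{n/2})$ calls. Earlier entanglement-free
schemes, based on the Bernstein-Vazirani algorithm, save a factor
of $n$, and we show that pure states cannot do essentially better.
Our algorithm uses mixed states that are diagonal in a product
basis at every step, so that quantum discord is absent as well. The
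oracle is the standard unitary one and computes its function when
given a classical input; all other gates are Hadamard gates. A
three-call variant retains the exponential advantage with a single
polarized qubit. These results answer two questions of Kenigsberg,
Mor and Ratsaby, and show that separable mixed-state computation
has no efficient classical simulation in the oracle model.
\end{abstract}
\maketitle

\section{Introduction}
\label{introduction}

Quantum algorithms can solve certain oracle problems with far fewer
calls than classical ones~\cite{BV,Simon}, and large gains of this
kind are usually attributed to entanglement. For pure states there
is good reason for this: a circuit whose entanglement is confined
to small blocks of qubits can be simulated efficiently~\cite{JL}.
Jozsa and Linden left the case of mixed states open, and Aaronson
included it among his challenges for quantum computing
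theory~\cite{Aaronson}.

The standard example of a speedup without entanglement is the
Bernstein-Vazirani algorithm, which finds a hidden $n$-bit string
with one call instead of $n$~\cite{BV,Meyer}. Arvind, Kaur and
Narang~\cite{AKN} solved this problem using the polarization states
of $n$ classical beams, with a modified oracle that can also be
made to compute the underlying function. Kenigsberg, Mor and
Ratsaby~\cite{KMR} showed that the only phase oracles which never
entangle a pure product state are those of affine functions. They
asked whether separable mixed states can give a non-negligible
advantage. They also asked whether, in the oracle setting, an
exponential advantage can be ruled out for exact computation
without entanglement.

Several lines of work bear on these questions. With separable mixed
states, a small gain in reliability is possible for the
Deutsch-Jozsa and Simon problems~\cite{BBKM}. The one clean qubit
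model~\cite{KL,DFC}, and even universal quantum
computation~\cite{VdN}, can operate with entanglement that is small
but not zero. The resources used by the Bernstein-Vazirani
algorithm on general inputs have been
quantified~\cite{Naseri,Han}. Entanglement can also be avoided by
leaving the qubit setting~\cite{Lloyd,Wang} or by changing the
nature of the oracle~\cite{JohLar}. For computations that stay
diagonal in a product basis, efficient simulations are known in
restricted cases~\cite{Eastin,CB}, while hardness has been
suggested or conjectured in others~\cite{Modi,DMM,DP}. A simulation
of separable one clean qubit circuits was claimed in
Ref.~\cite{YC}, but a gap in the argument has recently been
reported~\cite{Mansell}. To our knowledge, the linear factor of the
Bernstein-Vazirani algorithm has remained the largest proven
advantage for strictly unentangled qubits with a standard oracle.

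In this paper we make the advantage exponential, which answers the
first question of Ref.~\cite{KMR} in the affirmative and the second
in the negative. As in Ref.~\cite{AKN}, a hidden $n$-bit string is
found with certainty, no entanglement is present, and the oracle
has a classical mode. There are two improvements: (a) the
comparison of one call with $n$ becomes a comparison of two calls
with $\Omega(2^{n/2})$, and (b) the advantage survives any
redefinition of the bases of individual qubits, which is not so for
the Bernstein-Vazirani problem~\cite{WC}. The price is that the
oracle must act on true qubits, such as single photons. We show
that pure product states, and hence fully polarized classical beams
sent through the same oracle, cannot give such an advantage.

Three ingredients come from earlier work. A gate may act
arbitrarily within a degenerate eigenspace of a density matrix
without changing it. This is central to Refs.~\cite{Eastin,CB,DMM},
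and Das and Priyadarshi~\cite{DP} used eigenspaces defined by a
secret parity in a verification protocol of conjectured soundness.
Oracles attached to a hidden subspace and to its dual appear in the
quantum money of Aaronson and Christiano~\cite{AC}. Our classical
lower bounds count collisions in the manner of Simon~\cite{Simon}.
The new step is to let one oracle call prepare a mixed state with a
hidden symmetry, and to let a second call carry a mask which that
symmetry renders invisible.

Section~\ref{optics} describes the states and oracles we use.
Section~\ref{masked} recalls the Bernstein-Vazirani algorithm,
bounds what pure states can do, and introduces the masked oracle.
The new algorithm and its classical cost are derived in
Section~\ref{new-algo}, and Section~\ref{conclusion} discusses the
scope of the results.

\section{Qubits based on mixed polarization states}
\label{optics}

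Take the polarization of a photon as a qubit. Horizontal and
vertical polarizations $\ket{0},\ket{1}$ form the $Z$ basis, and
the polarizations $\ket{\pm}=(\ket{0}\pm\ket{1})/\sqrt{2}$ form the
$X$ basis. The Hadamard gate $H$, a half-wave plate at
$22.5^\circ$, exchanges the two. We also write $H$ for a Hadamard
gate on every qubit of a register. An unpolarized photon has the
density matrix $I/2$, which is an equal mixture in either basis.

Assign one of the two bases to each of $m$ qubits, and label the
resulting product states $\ket{e_x}$ by $m$-bit strings $x$, with
$\ket{+}$ labeled $0$ and $\ket{-}$ labeled $1$. Every state in our
algorithms has the form
\begin{equation}
\rho=\sum_x p(x)\proj{e_x},
\label{concordant}
\end{equation}
where $p$ is a probability distribution. Such a state is fully
separable. It also has zero discord, and is called
\emph{concordant}~\cite{Eastin}. A Hadamard gate preserves the
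form~(\ref{concordant}), since it changes the basis of one qubit
and leaves the labels alone.

A Boolean function $f$ has a standard oracle $S_f$ and a phase
oracle $U_f$,
\begin{eqnarray}
S_f\ket{x}\ket{c}&=&\ket{x}\ket{c\oplus f(x)},\nonumber\\
U_f\ket{x}&=&(-1)^{f(x)}\ket{x}.
\label{oracles}
\end{eqnarray}
With the target qubit in the state $\ket{-}$, the oracle $S_f$ acts
as $U_f$ and the target stays uncorrelated with the other qubits.
With all qubits in $Z$ basis states it returns $f(x)$. We call this
the classical mode, and one such use an \emph{evaluation} of $f$.

We write $x\cdot y$ for the scalar product modulo 2. For a subspace
$V$ of $\{0,1\}^m$, the dual $V^\perp$ consists of all $s$ with
$s\cdot v=0$ for every $v\in V$. Finally,
$Z^s=\bigotimes_j\sigma_z^{s_j}$ and
$X^s=\bigotimes_j\sigma_x^{s_j}=HZ^sH$.

\section{The Bernstein-Vazirani algorithm and a masked oracle}
\label{masked}

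For the linear function $f(y)=d\cdot y$ we have $U_f=Z^d$, and
therefore
\begin{equation}
HU_fH\ket{x}=\ket{x\oplus d}.
\label{bv}
\end{equation}
Starting from $x=0$, one call reveals $d$, and the state is a
product throughout~\cite{BV,Meyer}.

\subsection{The limit for pure unentangled states}
\label{pure}

Consider any algorithm whose state, given all earlier measurement
results and coin tosses, is a pure product state just before and
just after each call to $U_f$, where $f$ has $m$ input bits. We
compare amplitudes, as in Ref.~\cite{KMR}.

Let $\psi$ be the state entering the oracle. Choose $x$ with
$\psi(x)\neq0$, let $J$ be the set of qubits for which both
amplitudes are nonzero, and let $1_j$ be the $j$th unit vector. The
nonzero amplitudes of a product state are
\begin{equation}
\psi\Big(x\oplus\bigoplus_{j\in L}1_j\Big)=
\psi(x)\prod_{j\in L}\frac{\psi(x\oplus 1_j)}{\psi(x)},
\quad L\subseteq J.
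\label{product}
\end{equation}
The outgoing state is a product state with the same support, so it
also obeys Equation~(\ref{product}). It is therefore determined,
overall phase included, by $\psi$ and the values $f(x)$ and
$f(x\oplus1_j)$, $j\in J$. A classical computer that stores the
state vector can thus replace the call by at most $m+1$
evaluations. The same holds for $S_f$: up to Hadamard gates on the
target it is the phase oracle of $cf(x)$, and the required values
of $cf(x)$ involve $f$ at no more than $m+1$ points.

\emph{Hence $T$ calls on pure product states can always be replaced
by $(m+1)T$ evaluations.} The factor achieved in
Refs.~\cite{Meyer,AKN} is essentially the best possible for pure
states. Cloning the beams or interfering them with a reference does
not change this, because the simulator already holds their complete
description.

\subsection{Oracle masking without entanglement}
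\label{masking}

Let $V$ be a subspace of $\{0,1\}^m$, and let $g$ satisfy
\begin{equation}
g(y\oplus s)=g(y)\oplus d\cdot s
\quad\mbox{for all $y$ and all $s\in V^\perp$}.
\label{mask}
\end{equation}
Thus $g$ is the linear function $d\cdot y$ plus a \emph{mask},
which takes an arbitrary value on each coset of $V^\perp$. On a
pure input, $U_g$ will in general create entanglement.

Suppose instead that the qubits are in the $X$ basis, with a
distribution of labels obeying
\begin{equation}
p(x\oplus v)=p(x)\quad\mbox{for all $x$ and all $v\in V$}.
\label{symmetry}
\end{equation}
Expand $p(x)=\sum_s\hat p(s)(-1)^{s\cdot x}$.
Equation~(\ref{symmetry}) gives
$\hat p(s)=(-1)^{s\cdot v}\hat p(s)$ for every $v\in V$, so $\hat
p$ vanishes outside $V^\perp$. The state is then
\begin{equation}
\rho=\sum_x p(x)H\proj{x}H=\sum_{s\in V^\perp}\hat p(s)X^s .
\label{fourier}
\end{equation}
For any function $g$ and any $s$,
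\begin{equation}
U_gX^sU_g\ket{y}=(-1)^{g(y)\oplus g(y\oplus s)}\ket{y\oplus s}.
\label{conjugate}
\end{equation}
For $s\in V^\perp$ the sign is $(-1)^{d\cdot s}$ by
Equation~(\ref{mask}), and so
\begin{eqnarray}
U_g\,\rho\,U_g&=&\sum_{s\in V^\perp}\hat p(s)(-1)^{d\cdot s}X^s
\nonumber\\
&=&\sum_x p(x)H\proj{x\oplus d}H .
\label{shift}
\end{eqnarray}
\emph{On a state with the symmetry~(\ref{symmetry}), the masked
oracle shifts the labels by $d$, exactly as the unmasked oracle
does in Equation~(\ref{bv}).} The state stays concordant.

There may also be a register in the $Z$ basis, with label $\ell$,
on which $p$ and $g$ depend. The state and the oracle are then
block diagonal in $\ell$, and Equation~(\ref{shift}) applies to
each block with its own shift $d(\ell)$.

A single call of this kind cannot give a large advantage. Suppose
that $p$ is any distribution known in advance, and that the state
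is diagonal in the $X$ basis both before and after the call. The
operators~(\ref{conjugate}) with different $s$ occupy different
matrix elements, so $g(y)\oplus g(y\oplus s)$ must be independent
of $y$ whenever $\hat p(s)\neq0$. This property extends to the span
of these $s$, where the constant is a linear function of $s$.
Evaluating $g$ at $0$ and on a basis of the span then determines
the output state, at a cost of at most $m+1$ evaluations. (A $Z$
basis register is handled by first sampling its label.) We
therefore let an earlier call supply the symmetry.

\section{New algorithm with an exponential speedup}
\label{new-algo}

Let $n\geq2$, and identify the $n$-bit strings with the elements of
the field $GF(2^n)$, so that $\oplus$ is the field addition. For an
$(n-1)$-bit string $u$, let $\bar u=(1,u)$. This field element is
never zero.

Multiplication by $a$ is represented by an $n\times n$ binary
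matrix $M_a$, which is linear in $a$ and invertible for $a\neq0$.
Let $m_a$ be its first column and $K_a$ the matrix of the remaining
columns, so that
\begin{equation}
a\bar u=m_a\oplus K_au .
\label{columns}
\end{equation}
We will need two facts about $K_a$.
\begin{itemize}
\item[(a)] For $u\neq0$, the map $a\mapsto K_au$ is a bijection,
since it is multiplication by the nonzero element $(0,u)$.
\item[(b)] For $z\neq0$, the map $a\mapsto K_a^Tz$ takes each
$(n-1)$-bit value exactly twice. Indeed, $a\mapsto M_a^Tz$ is
linear with trivial kernel, hence a bijection, and $K_a^Tz$ is
obtained by dropping the first bit.
\end{itemize}

The problem is as follows. We are given oracles for two Boolean
functions of $3n-1$ bits, promised to have the form
\begin{eqnarray}
F_1(u,w,k)&=&k\cdot\pi(w\oplus a\bar u),
\label{F1}\\
F_2(y,z,\ell)&=&z\cdot\pi^{-1}(\ell)\oplus
r(\ell,\,y\oplus K_a^Tz).
\label{F2}
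\end{eqnarray}
Here $u$ and $y$ have $n-1$ bits, while $w,k,z$ and $\ell$ have $n$
bits. The $n$-bit string $a$, the permutation $\pi$ of the $n$-bit
strings, and the Boolean function $r$ are all arbitrary and
unknown. The task is to find $a$. If a single oracle is preferred,
$F_1$ and $F_2$ can be merged by means of one more input bit, which
is set to a definite value at each call.

\begin{figure}[h]
\unitlength=0.5mm
\thicklines
\begin{picture}(150,62)(0,0)
\put(8,48){$A$}
\put(8,28){$B$}
\put(8,8){$C$}
\multiput(18,30)(0,20){2}{\line(1,0){28}}
\put(18,10){\line(1,0){10}}
\put(28,5){\framebox(10,10){$H$}}
\put(38,10){\line(1,0){8}}
\put(46,3){\framebox(16,54){$U_{F_1}$}}
\multiput(62,10)(0,20){3}{\line(1,0){8}}
\multiput(70,5)(0,20){3}{\framebox(10,10){$H$}}
\multiput(80,10)(0,20){3}{\line(1,0){8}}
\put(88,3){\framebox(16,54){$U_{F_2}$}}
\multiput(104,30)(0,20){2}{\line(1,0){8}}
\multiput(112,25)(0,20){2}{\framebox(10,10){$H$}}
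\multiput(122,30)(0,20){2}{\line(1,0){10}}
\put(104,10){\line(1,0){28}}
\put(135,48){$u$}
\put(135,28){$a\bar u$}
\put(135,8){$\ell$}
\end{picture}
\caption{\label{circuit}The two-call circuit. Registers $A$ and $B$
start unpolarized and $C$ starts in $\ket{0}$. At the output $u$
and $\ell$ are random, and the hidden string $a$ is the reading of
$B$ divided by $\bar u$.}
\end{figure}

\subsection{To find the string $a$ with two calls}
\label{find}

The circuit is shown in Figure~\ref{circuit}. Registers $A$, $B$
and $C$ contain $n-1$, $n$ and $n$ qubits. The first two are
unpolarized and the third is in the state $\ket{0}$. Writing
$N=2^{2n-1}$, the initial state is
\begin{equation}
\rho_0=\frac{1}{N}\sum_{u,w}\proj{u,w,0}.
\end{equation}

We apply $H$ to $C$, call $U_{F_1}$, and apply $H$ to $C$ again.
For fixed $u$ and $w$ the function $F_1$ is linear in $k$, so this
is the Bernstein-Vazirani step~(\ref{bv}) on $C$. The call merely
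permutes product basis states, with $A,B$ in the $Z$ basis and $C$
in the $X$ basis. The result is
\begin{eqnarray}
\rho_1&=&\frac{1}{N}\sum_{u,w}\proj{u,w,\ell(u,w)},\nonumber\\
\ell(u,w)&=&\pi(w\oplus a\bar u).
\label{rho1}
\end{eqnarray}
For a given label $\ell$ of $C$, the pair $(u,w)$ is uniformly
distributed over the solutions of
\begin{equation}
w=a\bar u\oplus\pi^{-1}(\ell).
\label{coset}
\end{equation}
By Equation~(\ref{columns}), these solutions form a coset of the
subspace
\begin{equation}
V=\{(u,K_au)\},\quad\mbox{with}\quad V^\perp=\{(K_a^Tz,z)\}.
\label{V}
\end{equation}
Every block of $\rho_1$ therefore has the
symmetry~(\ref{symmetry}).

Next we apply $H$ to $A$ and $B$ and call $U_{F_2}$. Adding an
element $(K_a^Tz',z')$ of $V^\perp$ to $(y,z)$ leaves $y\oplus
K_a^Tz$ unchanged, and so changes $F_2$ by
$z'\cdot\pi^{-1}(\ell)$. Thus Equation~(\ref{mask}) holds with
\begin{equation}
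d(\ell)=(0,\pi^{-1}(\ell)).
\end{equation}
By Equation~(\ref{shift}) the state remains concordant, with $A,B$
in the $X$ basis and $C$ in the $Z$ basis, and the term
$\pi^{-1}(\ell)$ in Equation~(\ref{coset}) is canceled. After the
last Hadamard gates the state is
\begin{equation}
\rho_2=\frac{1}{N}\sum_{u,\ell}\proj{u,a\bar u,\ell}.
\label{rho2}
\end{equation}
Measuring $A$ and $B$ in the $Z$ basis gives $u$ and $a\bar u$.
Since $\bar u\neq0$, one division in the field gives $a$.

\emph{For every choice of $a$, $\pi$ and $r$, the string $a$ is
found with certainty using two oracle calls, and the state of all
the qubits is fully separable, with zero discord, after every
gate.} Apart from the oracles, the circuit contains $6n-2$ Hadamard
gates.

\subsection{Finding $a$ in the classical mode}
\label{classical}

Consider a classical algorithm that makes at most $q$ evaluations
of $F_1$ and $F_2$, chosen adaptively. We may assume $q\leq2^n$.
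Draw $a$, $\pi$ and $r$ uniformly and independently. To bound the
average probability of success it suffices to treat deterministic
algorithms, since a probabilistic algorithm is a mixture of these.

We help the algorithm by letting a query $(u,w)$ of the first kind
return the whole string $\pi(w\oplus a\bar u)$. A query
$(y,z,\ell)$ of the second kind returns $F_2(y,z,\ell)$. We may
assume that no query is repeated. Let $\tau$ denote the record of
all queries and answers, which determines the output.

Say that a string $a$ \emph{collides} with $\tau$ if two queries of
the first kind satisfy
\begin{equation}
K_a(u\oplus u')=w\oplus w',
\label{coll1}
\end{equation}
or two queries of the second kind satisfy
\begin{equation}
\ell=\ell',\qquad K_a^T(z\oplus z')=y\oplus y'.
\label{coll2}
\end{equation}
Since the queries are distinct, Equation~(\ref{coll1}) requires
$u\neq u'$, and it then holds for one value of $a$ by fact (a).
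Likewise Equation~(\ref{coll2}) requires $z\neq z'$, and it holds
for at most two values of $a$ by fact (b). There are at most
$q(q-1)/2$ pairs of queries, so at most $q(q-1)$ strings collide
with any given record.

Let $P_0(\tau)$ be the probability of the record $\tau$ in a
reference experiment that does not involve $a$. In this experiment,
queries of the first kind are answered by uniformly random distinct
strings, and those of the second kind by independent random bits.

Now fix a record $\tau$ and a string $a$ that does not collide with
it. The queries of the first kind in $\tau$ read $\pi$ at distinct
points, so their answers have the same probability as in the
reference experiment. The queries of the second kind read $r$ at
distinct points, so their answers are independent uniform bits
whatever $\pi$ may be. Hence
\begin{equation}
P(\tau\,\vert\,a)=P_0(\tau).
\end{equation}
For each $\tau$, at least $2^n-q(q-1)-1$ strings neither collide
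with it nor equal the output. Summing over these,
\begin{equation}
P_{\rm fail}\geq\sum_\tau P_0(\tau)\,
\frac{2^n-q(q-1)-1}{2^n},
\end{equation}
and therefore
\begin{equation}
P_{\rm success}\leq\frac{q(q-1)+1}{2^n}.
\label{bound}
\end{equation}

\emph{Any classical algorithm that finds $a$ with probability at
least $1/2$ needs at least $2^{(n-1)/2}$ evaluations.} For $n=100$,
two calls on $299$ unentangled qubits replace more than
$7\times10^{14}$ evaluations.

The bound is tight up to a factor of order $n$. Fix $u\neq u'$. Let
$w$ run over the strings supported on the first $\lceil n/2\rceil$
bits, and $w'$ over those supported on the remaining bits. Exactly
one pair satisfies Equation~(\ref{coll1}). It is recognized by the
equality of the two answers, and it determines $a$. Each answer
costs $n$ evaluations of $F_1$, for a total of $O(n2^{n/2})$.

By Section~\ref{pure}, an algorithm restricted to pure product
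states needs at least $2^{(n-1)/2}/(3n)$ calls for this problem.
This also meets an objection of W\'ojcik and Chhajlany~\cite{WC}.
They noted that a quantum oracle may permute the states of some
other product basis, and so have a more informative classical
counterpart, as happens in Equation~(\ref{bv}). A call to any such
counterpart takes a pure product state to a pure product state.
Exponentially many calls are therefore needed here, whichever
counterparts are used.

\subsection{Implementation with a single polarized qubit}
\label{one-qubit}

If only one bit is to be found, register $C$ can be reduced to one
qubit. Consider the functions
\begin{eqnarray}
G_1(u,w)&=&\phi(w\oplus a\bar u),\nonumber\\
G_2(y,z)&=&z\cdot e\oplus r(y\oplus K_a^Tz),
\end{eqnarray}
where $a$ and $e\neq0$ are unknown $n$-bit strings, $r$ is an
arbitrary Boolean function, and the Boolean function $\phi$ obeys
\begin{equation}
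\phi(t\oplus e)=\phi(t)\oplus b\quad\mbox{for all $t$}.
\label{phi}
\end{equation}
The task is to find the bit $b$.

Start with $A$ and $B$ unpolarized and $C$ in $\ket{0}$. Apply
$S_{G_1}$ with target $C$, then $HU_{G_2}H$ on $A$ and $B$, and
then $S_{G_1}$ again. The first call permutes the $Z$ basis and
gives $C$ the label $c=\phi(w\oplus a\bar u)$. For each $c$, the
distribution of $(u,w)$ is invariant under the subspace $V$ of
Equation~(\ref{V}). The function $G_2$ obeys Equation~(\ref{mask})
with $d=(0,e)$, so the second call shifts $w$ by $e$. In terms of
the new labels,
\begin{equation}
c=\phi(w\oplus e\oplus a\bar u)=\phi(w\oplus a\bar u)\oplus b .
\end{equation}
The third call again permutes the $Z$ basis, and leaves $C$ in the
state $\ket{b}$. The state is concordant throughout.

For the classical cost, draw $a$, $e$, $b$ and $r$ uniformly and
independently, and draw $\phi$ uniformly subject to
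Equation~(\ref{phi}). Say that $(a,e)$ collides with a record if
two distinct queries to $G_1$ satisfy
\begin{equation}
K_a(u\oplus u')\oplus w\oplus w'\in\{0,e\},
\label{coll3}
\end{equation}
or two distinct queries to $G_2$ satisfy $K_a^T(z\oplus
z')=y\oplus y'$. For a fixed pair of queries,
Equation~(\ref{coll3}) has probability $2/2^n$ if $u\neq u'$, and
probability $1/(2^n-1)\leq2/2^n$ if $u=u'$. The condition for $G_2$
has probability at most $2/2^n$ by fact (b). So a fraction at most
$q(q-1)/2^n$ of the pairs $(a,e)$ collides with any given record.

For every other pair $(a,e)$, the function $\phi$ is read on
distinct sets $\{t,t\oplus e\}$ and $r$ is read at distinct points.
The record then has the same probability as a sequence of
independent uniform answers, for either value of $b$, and the
output is wrong for one of these two values. Summing over records
as before gives $P_{\rm fail}\geq\frac12[1-q(q-1)/2^n]$, that is,
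\begin{equation}
P_{\rm success}\leq\frac12+\frac{q(q-1)}{2^{n+1}}.
\label{bound2}
\end{equation}

\emph{One polarized qubit and $2n-1$ unpolarized ones determine $b$
with certainty in three calls and without entanglement, whereas a
classical algorithm needs $\Omega(2^{n/2})$ evaluations to succeed
with probability $2/3$.}

If $C$ has only a degree of polarization $\epsilon$, linearity
shows that the result equals $b$ with probability
$(1+\epsilon)/2$, so that $O(\epsilon^{-2})$ runs suffice. If only
$S_{G_2}$ is available in place of $U_{G_2}$, no second polarized
qubit is needed. One uses the identity
$S_{G_2}\sigma_zS_{G_2}\sigma_z=U_{G_2}\otimes I$, with $\sigma_z$
acting on an unpolarized target~\cite{Chi}, at the cost of one more
call. In the $X$ basis of this target, $\sigma_z$ flips the label,
and $S_{G_2}$ acts as the identity or as $U_{G_2}$ according to the
label. The state thus remains concordant by
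Equation~(\ref{shift}).

The usual diagonalization turns Equation~(\ref{bound2}) into a
statement about polynomial time. Let an oracle hold one instance
for each $n$, and let the language consist of those strings $1^n$
for which $b=1$. Go through the probabilistic polynomial-time
oracle machines in turn. For each, pick a size $n$ not yet fixed
and so large that the right side of Equation~(\ref{bound2}) is
below $2/3$. Fix valid instances at all other unfixed sizes that
the machine can query on input $1^n$. Then fix an instance of size
$n$ on which it succeeds with probability below $2/3$. Relative to
the resulting oracle, the language lies outside BPP, yet it is
decided exactly by concordant circuits of linear size with one
clean qubit.

\subsection{Building the oracles without entanglement}
\label{inside}

One may suspect that entanglement has only been hidden inside the
black boxes. We now build $U_{F_1}$ and $U_{F_2}$ from gates on at
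most three qubits, so that the run of Section~\ref{find} is
concordant after each gate. Any Boolean function can be computed
into ancillas prepared in $\ket{0}$, and later uncomputed, by NOT,
CNOT and Toffoli gates. On qubits in the $Z$ basis these gates only
permute labels. So does a controlled-$\sigma_z$ between a qubit in
the $Z$ basis and one in the $X$ basis, and so does a CNOT between
two qubits in the $X$ basis.

For $U_{F_1}$, compute $\pi(w\oplus a\bar u)$ into ancillas, apply
a controlled-$\sigma_z$ between its $j$th bit and the $j$th qubit
of $C$ for each $j$, and uncompute. Every gate is of one of the
types just listed.

For $U_{F_2}$, registers $A$ and $B$ arrive in the $X$ basis, and
we proceed in four steps.
\begin{itemize}
\item[(i)] Apply CNOT gates from $B$ to $A$ that take $\ket{y,z}$
to $\ket{y\oplus K_a^Tz,z}$. On the $X$ basis labels they act as
$(u,w)\to(u,w\oplus K_au)$. By Equation~(\ref{coset}) the label of
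$B$ becomes $m_a\oplus\pi^{-1}(\ell)$, which does not involve $u$.
Register $A$ is now unpolarized and uncorrelated with the rest, so
we may describe it in the $Z$ basis.
\item[(ii)] Compute $r$ from $C$ and $A$ into an ancilla, apply
$\sigma_z$ to that ancilla, and uncompute. Only $Z$ basis qubits
take part, and the state at the end of this step is the same as at
its start.
\item[(iii)] Compute $\pi^{-1}(\ell)$ from $C$, apply
controlled-$\sigma_z$ gates between its bits and the qubits of $B$,
and uncompute.
\item[(iv)] Describe $A$, which is still unpolarized and
uncorrelated, in the $X$ basis again, and undo the CNOT gates of
step (i).
\end{itemize}
Together these steps multiply every state $\ket{y,z,\ell}$ by
$(-1)^{F_2(y,z,\ell)}$, so they implement $U_{F_2}$ exactly.
\emph{With these circuits there is neither entanglement nor discord
after any gate, inside or outside the oracles.} The circuits have
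polynomial size whenever $\pi$, $\pi^{-1}$ and $r$ have
polynomial-size circuits. Their wiring reveals $a$, just as the
arrangement of wave plates does for the Bernstein-Vazirani oracle.

Classical beams can take the place of photons if the oracle is
modified, in the spirit of Ref.~\cite{AKN}. Follow the second
oracle by $Z^v$ on $A$ and $B$, with a fresh uniformly random $v\in
V$ at each call. This affects neither the classical mode nor the
algorithm. Since $Z^v$ commutes with the oracle and shifts $X$
basis labels by $v$, Equation~(\ref{shift}) shows that the modified
box takes a single label $x$ to a uniformly random label in
$x\oplus d(\ell)\oplus V$. A device that reads tapped-off copies of
the beams and sets wave plates accordingly can then reproduce both
modes of both oracles. Like the devices of Ref.~\cite{JohLar},
however, it is a more informative classical oracle than the
functions themselves. The results of the preceding subsections use
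no such modification.

\section{Concluding Remarks}
\label{conclusion}

We have shown that entanglement is not necessary for an exponential
reduction in the number of oracle calls. A hidden $n$-bit string
can be found exactly in two calls where $\Omega(2^{n/2})$ classical
evaluations are required, and a hidden bit can be found in three
calls with only one polarized qubit. Pure product states allow no
more than a linear saving, so the mixedness of the input is
essential.

Separability is meant here in its usual sense, as a property of the
density matrix of all the qubits in the
computer~\cite{JL,KMR,BBKM}. An observer who had recorded a
definite polarization for each unpolarized input would in general
assign an entangled state to the qubits after the masked call. The
algorithm neither has nor needs such a record, and
Section~\ref{pure} shows that this feature cannot be removed.

Two questions remain open. We have shown that two calls are needed
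only for circuits of the type considered in Section~\ref{masking},
and we do not know whether one call on a general separable state
can give an exponential advantage. Also, our separations concern
black boxes. They exclude any efficient simulation of separable or
concordant computation that continues to work in the presence of
oracles. They do not decide whether explicitly given circuits of
few-qubit gates can be simulated, which is the setting of
Refs.~\cite{Aaronson,Eastin,YC,Mansell}.

\end{document}
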